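\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}

\title[A short proof of compactness for resonant collisions]{A short proof of compactness \\ for the linearized Boltzmann operator \\ with resonant collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the compactness theorem of Borsoni, Boudin and Salvarani for the linearized Boltzmann operator of a polyatomic gas with resonant collisions. Once the energy law is absorbed into the unknown, the gain kernel is dominated by one integrable convolution kernel on $\R^4$, and a single truncation concludes. The bound required on the cross section is weaker than the original one. We also determine for which energy laws the later correction of the collision measure is necessary for the theorem to hold.
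\end{abstract}

\maketitle

\section{Introduction}

The decomposition of the linearized Boltzmann operator into a multiplication operator and a compact one goes back to Hilbert \cite{Hilbert} for hard spheres. Carleman \cite{Carleman} developed the integral representation of the gain term, and Grad \cite{Grad} obtained compactness for a large class of cut-off cross sections. Further monatomic results are due to Drange \cite{Drange} and to Levermore and Sun \cite{LS}, and mixtures were treated in \cite{BGPS}.

For a polyatomic gas, the state of a molecule also includes an internal energy. When collisions convert kinetic energy into internal energy and conversely, compactness was proved by Bernhoff \cite{Bernhoff} and by Brull, Shahine and Thieullen \cite{BST}. Their results do not apply to the resonant model of Boudin, Rossi and Salvarani \cite{BRS}, in which the two energies are conserved separately. A survey of these models is given in \cite{BBCG}.

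The resonant case is due to Borsoni, Boudin and Salvarani \cite{BBS}, and we know of no other proof of their theorem. They bound the gain kernel by the product of a velocity kernel and an energy kernel, and then establish decay at infinity and equicontinuity under translations. The velocity kernel is computed by a change of variables on $\Sb^2\times\Sb^2$ and estimated through the asymptotics of a Bessel function. The integral defining the energy kernel is split into three regions, and an endpoint case requires a parallel series of estimates with singular weights. Both kernels must also be shown to be locally square integrable.

Our purpose is to show that these steps can be dispensed with. We first conjugate the operator by the square root of the density of the energy law. The law then cancels against the normalization of the cross section, and leaves a decreasing function of the total internal energy $E$ of the colliding pair. Now $E$ is larger than each of the four internal energies involved in the collision. Comparing it with those of the collision partner gives a convolution bound, and comparing it with that of the molecule under study gives decay at infinity. The velocity kernel has the same two properties, and together they imply compactness. No square integrability of the gain kernel is needed, so that stronger angular singularities are allowed.

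The individual tools are known. The product bound and the treatment of the loss term follow \cite{BBS}. The change of velocity variables and the form of the velocity estimate are those of Carleman and Grad. Working with Lebesgue measure and symmetrized Maxwellian factors is customary, see \cite{Bernhoff}. Our compactness criterion is a variant of the approximation by Hilbert--Schmidt operators in \cite[Lemma 3.5.1]{Glassey}, also used in \cite{Bernhoff}. What we add is the treatment of the internal energy, and the resulting reduction to one convolution bound. All the estimates are proved below.

One point in the statement needs care. In \cite{BBS}, one gain term is reduced to the other by exchanging the outgoing molecules, but this exchange does not preserve the energy law in general. The collision measure was later corrected, see \cite{Corr} and \cite[Section 2.2]{BBCG}. We prove the theorem with the corrected symmetry for every admissible energy law. We also prove it exactly as first stated when the density of the law vanishes at the origin to an order less than one, or does not vanish there. For every other admissible law, we show that the uncorrected statement is false.

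Section~\ref{S:model} sets out the model and Section~\ref{S:main} states the theorem. The whole proof is in Section~\ref{S:proof}. The appendix contains the counterexample.

\section{Resonant collision model}\label{S:model}

The state of a molecule is a pair $(v,I)$ in $X=\R^3\times\R_+$, made of its velocity and its internal energy. The letters $c$ and $C$ denote positive constants which may change from line to line, and inequalities between functions hold almost everywhere.

\subsection*{Molecule model}
The internal structure is described by an energy law $\dd\mu(I)=\varphi(I)\,\dd I$ on $\R_+$. Given $\beta_1,\beta_2\ge0$, set $w(I)=I^{\beta_1}$ for $I\le1$ and $w(I)=I^{\beta_2}$ for $I\ge1$. This function is nondecreasing, grows polynomially, and satisfies $w(I)\le C\,w(I/2)$. Definition~1 of \cite{BBS} can be written as follows.

\begin{definition}
The law $\mu$ is admissible if, for some $\beta_1,\beta_2\ge0$ and every $a>0$,
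\begin{equation}\label{eq:adm}
c_a\,(1+I)^{-a}\,w(I)\le\varphi(I)\le C\,w(I).
\end{equation}
\end{definition}

\subsection*{Microscopic dynamics}
For incoming states $(v,I)$ and $(v_*,I_*)$, put $\rho=|v-v_*|$ and $E=I+I_*$. The outgoing states are parametrized by $\sigma\in\Sb^2$ and $I'\in[0,E]$, through
\[
v'=\frac{v+v_*}2+\frac\rho2\,\sigma,\qquad v'_*=\frac{v+v_*}2-\frac\rho2\,\sigma,\qquad I'_*=E-I'.
\]
We write $\theta\in[0,\pi]$ for the angle between $v-v_*$ and $\sigma$.

\subsection*{Assumptions on the cross section}
The cross section $B=B(v,v_*,I,I_*,I',\sigma)$ is a measurable function such that, for some $\gamma\in[0,2)$,
\begin{equation}\label{eq:B}
0\le B\le C\,b\,\frac{(1+E)^{\gamma/2}}{\mu[0,E]}\,\one_{I'\le E},
\qquad\text{where}\quad b=\rho+\rho^2\sin\theta+\frac{1+\rho^{-1}}{\sin\theta}.
\end{equation}
The bound assumed in \cite{BBS} has $E^{\gamma/2}$ in place of $(1+E)^{\gamma/2}$ and, in place of $b$,
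\[
(\rho^2+\rho^{-1})\sin\theta+\rho+\rho^{-\delta_1}+(\sin\theta)^{-\delta_2},\qquad 0\le\delta_1<1,\quad 0\le\delta_2<\tfrac12 .
\]
Each of these terms is at most $b$, even for $\delta_1,\delta_2\in[0,1]$. The assumptions of \cite{BBS} therefore imply \eqref{eq:B}.

Exchanging the outgoing molecules turns the measure $B\,\dd\mu(I')\,\dd\sigma$ into $B^\sharp\,\dd\mu(I')\,\dd\sigma$, where
\begin{equation}\label{eq:sharp}
B^\sharp(v,v_*,I,I_*,I',\sigma)=\frac{\varphi(I'_*)}{\varphi(I')}\,B(v,v_*,I,I_*,I'_*,-\sigma)\,\one_{I'\le E}.
\end{equation}
The symmetry condition of the corrected model is
\begin{equation}\label{eq:sym}
\varphi(I')\,B(v,v_*,I,I_*,I',\sigma)=\varphi(I'_*)\,B(v_*,v,I_*,I,I'_*,\sigma).
\end{equation}
Indeed, in our notation, the cross section of \cite[Section 2.2]{BBCG} is $\varphi(I'_*)/(\varphi*\varphi)(E)$ times a function invariant under $(v,v_*,I,I_*,I')\mapsto(v_*,v,I_*,I,I'_*)$. In \cite{BBS}, condition \eqref{eq:sym} appears without the two factors $\varphi$. Under \eqref{eq:sym}, we have $B^\sharp=B(v_*,v,I_*,I,I',-\sigma)$, so that $B^\sharp$ satisfies \eqref{eq:B} too.

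\subsection*{Equilibria}
We fix a two-temperature Maxwellian
\[
\M(v,I)=c\,\exp\Big(-\frac{m|v-u|^2}{2k_BT_k}-\frac{I}{k_BT_i}\Big),\qquad m,\,T_k,\,T_i>0,
\]
and denote by $\M_*$, $\M'$, $\M'_*$ its values at the three other states. The assumptions are invariant under translations in velocity, so we take $u=0$. We only use that, for some $\alpha>0$,
\begin{equation}\label{eq:M}
\M\M_*=\M'\M'_*,\qquad \M(v,I)^{1/2}\le C\,e^{-2\alpha(|v|^2+I)}.
\end{equation}

\section{Main result}\label{S:main}

The collision operator linearized around $\M$ is the difference between an operator $K$ and the multiplication by the collision frequency, where
\begin{multline*}
Kg(v,I)=\M^{1/2}\int\Big([\M^{-1/2}g](v',I')+[\M^{-1/2}g](v'_*,I'_*)-[\M^{-1/2}g](v_*,I_*)\Big)\\
\times\M_*\,B\,\dd v_*\,\dd\sigma\,\dd\mu(I_*)\,\dd\mu(I').
\end{multline*}

\begin{theorem}\label{thm}
Let $\mu$ be admissible and let $B$ satisfy \eqref{eq:B}. Then $K$ is a compact operator on $L^2(X,\dd v\,\dd\mu(I))$ in each of the following cases:
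\begin{enumerate}
\item[(i)] $B^\sharp$ also satisfies \eqref{eq:B}, which is true under the symmetry condition \eqref{eq:sym};
\item[(ii)] $\beta_1<1$, with no symmetry condition.
\end{enumerate}
\end{theorem}

Case (i) contains \cite[Theorem 1]{BBS} with the corrected symmetry. Its hypothesis is what the reduction of one gain term to the other requires in that paper. Case (ii) contains the uncorrected statement for all the laws for which it is true, by Proposition~\ref{prop:counter}.

\section{Proof of the main result}\label{S:proof}

Write $K=K_1+K_2+K_3$, where the three terms involve $g(v_*,I_*)$, $g(v',I')$ and $g(v'_*,I'_*)$ respectively. Each has a weight of constant sign. The bounds below, applied to $|g|$, therefore also show that the integrals converge absolutely for almost every $(v,I)$.

\subsection{Compactness of $K_1$}
The kernel of $K_1$ with respect to $\dd v_*\,\dd\mu(I_*)$ is $-(\M\M_*)^{1/2}\int B\,\dd\mu(I')\,\dd\sigma$. Since $1/\sin\theta$ is integrable on $\Sb^2$, its square is at most
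\[
C\,(\rho^4+\rho^{-2})\,(1+E)^{\gamma}\,e^{-4\alpha(|v|^2+|v_*|^2+E)}.
\]
This function is integrable for $\dd v\,\dd v_*\,\dd\mu(I)\,\dd\mu(I_*)$, because $\rho^{-2}$ is locally integrable in dimension three and $\varphi$ grows at most polynomially. Thus $K_1$ is a Hilbert--Schmidt operator.

\subsection{Compactness of $K_2$}
We rely on the following criterion, in which $X$ is seen as a subset of $\R^4$ with Lebesgue measure.

\begin{lemma}\label{lem:crit}
Let $k$ be a measurable function on $X\times X$. Assume that $0\le k(x,y)\le F(y-x)$ for some $F\in L^1(\R^4)$, and that $\int k(x,y)\,\dd y\to0$ as $|x|\to\infty$. Then the operator with kernel $k$ is compact on $L^2(X)$.
\end{lemma}

\begin{proof}
The kernel $k_n=k\,\one_{|x|\le n}\,\one_{F(y-x)\le n}$ is square integrable, since $k_n^2\le n\,F(y-x)\,\one_{|x|\le n}$. The remainder $r_n=k-k_n\ge0$ satisfies $\int r_n\,\dd x\le\|F\|_1$ and
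\[
\int r_n\,\dd y\le\varepsilon_n:=\operatorname*{ess\,sup}_{|x|>n}\int k(x,y)\,\dd y+\int_{\{F>n\}}F,\qquad \varepsilon_n\to0 .
\]
By the Cauchy--Schwarz inequality,
\[
\int\Big(\int r_n\,|h(y)|\,\dd y\Big)^2\dd x\le\varepsilon_n\iint r_n\,|h(y)|^2\,\dd x\,\dd y\le\varepsilon_n\,\|F\|_1\,\|h\|_2^2 .
\]
The operator is therefore a norm limit of Hilbert--Schmidt operators.
\end{proof}

To pass to Lebesgue measure, we use the unitary map $Ug=\sqrt\varphi\,g$ from $L^2(X,\dd v\,\dd\mu)$ onto $L^2(X)$. For a function $W$ of the collision variables, set
\[
T_Wh(v,I)=\int h(v',I')\,W\,\dd v_*\,\dd\sigma\,\dd I_*\,\dd I'.
\]
As $\M^{1/2}\M_*(\M')^{-1/2}=(\M_*\M'_*)^{1/2}$ by \eqref{eq:M}, we have
\begin{equation}\label{eq:W2}
UK_2U^{-1}=T_{W_2},\qquad W_2=\sqrt{\varphi(I)\varphi(I')}\;B\;\varphi(I_*)\,(\M_*\M'_*)^{1/2}.
\end{equation}
Fix $a=(2-\gamma)/6$ and define
\[
\lambda(E)=\frac{(1+E)^{1-a}}{E},
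\]
a function which decreases to $0$ on $(0,\infty)$. By \eqref{eq:adm},
\[
\varphi(I),\ \varphi(I')\le C\,w(E),\qquad \mu[0,E]\ge\mu[E/2,E]\ge c\,E\,(1+E)^{-a}\,w(E).
\]
Since $\gamma/2=1-3a$, assumption \eqref{eq:B} gives
\begin{equation}\label{eq:cancel}
\sqrt{\varphi(I)\varphi(I')}\;B\le C\,b\,\lambda(E)\,(1+E)^{-a}\,\one_{I'\le E}.
\end{equation}
The factor $(1+E)^{-a}$ will only be needed for $K_3$. In \eqref{eq:W2}, the polynomial growth of $\varphi(I_*)$ is absorbed by the Maxwellians. Hence $W=W_2$ satisfies
\begin{equation}\label{eq:W}
0\le W\le C\,b\,e^{-\alpha(|v_*|^2+|v'_*|^2)}\;\lambda(E)\,e^{-\alpha(I_*+I'_*)}\,\one_{I'\le E},
\end{equation}
and the compactness of $K_2$ follows from the next proposition.

\begin{proposition}\label{prop:main}
If $W$ satisfies \eqref{eq:W}, then $T_W$ is compact on $L^2(X)$. Its kernel satisfies
\begin{equation}\label{eq:dom}
0\le k(v,I;v+p,I')\le C\,\Phi(p)\,\psi(I'-I),
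\end{equation}
where
\[
\Phi(p)=(1+|p|^{-2})\,e^{-\alpha|p|^2/3},\qquad \psi(s)=\int_{|s|}^\infty\lambda(r)\,e^{-\alpha r}\,\dd r .
\]
\end{proposition}

\begin{proof}
\emph{Kernel form.} Fix $v$ and put $V=v_*-v$, $p=v'-v$ and $q=v'_*-v$. Then $p+q=V$ and $p-q=\rho\sigma$ have the same length, so $p\perp q$. The unit vector $\omega=p/|p|$ bisects the angle between $V$ and $\sigma$. In spherical coordinates with axis $V$, it has the same azimuth as $\sigma$ and half its polar angle. If $\vartheta$ is the polar angle of $\omega$, then $\cos\vartheta=|p|/\rho$ and $\sin\vartheta=|q|/\rho$. As $\sigma$ ranges over $\Sb^2$, the vector $\omega$ ranges over the half-sphere $V\cdot\omega>0$, and
\[
\dd\sigma=4\cos\vartheta\,\dd\omega,\qquad \sin\theta=\sin2\vartheta=\frac{2|p||q|}{\rho^2}.
\]
For fixed $\omega$, we have $V=t\omega+q$ with $t=|p|>0$ and $q\in\omega^\perp$, so $\dd V=\dd t\,\dd q$. Finally, $\dd p=t^2\,\dd t\,\dd\omega$. Altogether,
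\[
\dd v_*\,\dd\sigma=\frac4{\rho\,|p|}\,\dd q\,\dd p,\qquad p\in\R^3,\quad q\in p^\perp .
\]
Thus $T_W$ has the kernel $k=4|p|^{-1}\iint\rho^{-1}W\,\dd q\,\dd I_*$. By \eqref{eq:W}, $k\le C\,\kappa_k(v,p)\,\kappa_i(I,I')$, where
\[
\kappa_k=\frac1{|p|}\int_{p^\perp}\frac b\rho\,e^{-\alpha(|v+p+q|^2+|v+q|^2)}\,\dd q,\qquad
\kappa_i=\int_{(I'-I)_+}^\infty\lambda(E)\,e^{-\alpha(I_*+I'_*)}\,\dd I_* .
\]

\smallskip
\noindent\emph{Velocity factor.} From $|q|\le\rho\le|p|+|q|$, we get
\[
\frac b\rho=1+\frac{2|p||q|}\rho+\frac{\rho+1}{2|p||q|}\le3\,(|p|+|p|^{-1})\,(1+|q|^{-1}).
\]
Write $v=s\omega+v^\perp$ with $s=v\cdot\omega$. Since $|p|^2\le2(s+|p|)^2+2s^2$,
\[
|v+p+q|^2+|v+q|^2=2|q+v^\perp|^2+(s+|p|)^2+s^2\ge2|q+v^\perp|^2+\frac{|p|^2+s^2}3 .
\]
The integral of $(1+|q|^{-1})\,e^{-2\alpha|q+v^\perp|^2}$ over the plane $p^\perp$ is bounded uniformly in $v^\perp$, because $|q|^{-1}$ is integrable on the unit disc and at most $1$ outside it. Hence $\kappa_k\le C\,\Phi(p)\,e^{-\alpha(v\cdot\omega)^2/3}$. As $\Phi$ is radial and integrable on $\R^3$, this gives
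\begin{equation}\label{eq:vel}
\kappa_k\le C\,\Phi(p),\qquad \int\kappa_k\,\dd p\le C\int_0^1e^{-\alpha|v|^2z^2/3}\,\dd z\le\frac{C}{1+|v|}.
\end{equation}

\smallskip
\noindent\emph{Energy factor.} The variable $r=\max(I_*,I'_*)=I_*+(I-I')_+$ ranges over $[\,|I'-I|,\infty)$, and satisfies $r\le E$ and $r\le I_*+I'_*$. We also have $I\le E$. Using $\lambda(E)\le\lambda(r)$ for the first inequality, and $\lambda(E)\le\lambda(I)$ for the second, we obtain
\begin{equation}\label{eq:int}
\kappa_i\le\psi(I'-I),\qquad \int\kappa_i\,\dd I'\le\lambda(I)\iint_{\R_+^2}e^{-\alpha(I_*+I'_*)}\,\dd I_*\,\dd I'_*=\frac{\lambda(I)}{\alpha^2}.
\end{equation}
Moreover, $\|\psi\|_{L^1(\R)}=2\int_0^\infty r\lambda(r)\,e^{-\alpha r}\,\dd r<\infty$.

\smallskip
Estimates \eqref{eq:vel} and \eqref{eq:int} prove \eqref{eq:dom}, whose right-hand side is an integrable convolution kernel on $\R^4$. They also give
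\[
\iint k\,\dd p\,\dd I'\le C\,\frac{\min(1,\lambda(I))}{1+|v|}\longrightarrow0\qquad\text{as }|v|+I\to\infty,
\]
so Lemma~\ref{lem:crit} applies.
\end{proof}

\subsection{Conclusion}
The substitution $(I',\sigma)\mapsto(E-I',-\sigma)$ preserves $\dd I'\,\dd\sigma$ and exchanges the outgoing states. It shows that $K_3$ is the operator $K_2$ associated with the cross section $B^\sharp$. This proves Theorem~\ref{thm} in case (i).

In case (ii), formulas \eqref{eq:sharp} and \eqref{eq:W2} give $UK_3U^{-1}=T_{W_3}$, where, for $I'\le E$,
\[
W_3=\varphi(I')^{-1/2}\,\Big[\sqrt{\varphi(I)\varphi(I'_*)}\;B(v,v_*,I,I_*,I'_*,-\sigma)\Big]\sqrt{\varphi(I'_*)}\;\varphi(I_*)\,(\M_*\M'_*)^{1/2}.
\]
The bracket is bounded by \eqref{eq:cancel}. By \eqref{eq:adm}, $\varphi(I')^{-1/2}\le C\,(1+E)^a\chi(I')$, with $\chi(J)=\max(1,J^{-\beta_1/2})$. Therefore $W_3/\chi(I')$ satisfies \eqref{eq:W}. For each $\varepsilon>0$, the weight $W_3\one_{I'>\varepsilon}$ then satisfies \eqref{eq:W} as well, and defines a compact operator.

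By \eqref{eq:dom}, the remaining operator has a kernel at most $C\,\Phi(p)\,\psi(I'-I)\,\chi(I')\,\one_{I'\le\varepsilon}$, with $C$ independent of $\varepsilon$. The Cauchy--Schwarz inequality in $I'$ and Young's inequality in $v$ bound its norm by
\[
C\,\|\Phi\|_{L^1(\R^3)}\,\|\psi\|_{L^2(\R)}\,\|\chi\|_{L^2(0,\varepsilon)}.
\]
Here $\psi\in L^2(\R)$, since it decays exponentially and has only a logarithmic singularity at $0$. The last factor tends to $0$ with $\varepsilon$ because $\beta_1<1$. Hence $K_3$ is compact, and the proof of Theorem~\ref{thm} is complete. \qed

\appendix

\section{The uncorrected statement when $\beta_1\ge1$}

This appendix is not used in the proof of Theorem~\ref{thm}. It shows that the restriction in case (ii) cannot be removed.

\begin{proposition}\label{prop:counter}
Let $\mu$ be admissible with $\beta_1\ge1$, and let $B=\one_{I'\le E}/\mu[0,E]$. Then $B$ satisfies all the assumptions stated in \cite[Section 2]{BBS}, but $Kg=+\infty$ almost everywhere for some $g\in L^2(X,\dd v\,\dd\mu)$.
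\end{proposition}

\begin{proof}
On the set $I'\le E$, the function $B$ is positive and depends only on the conserved quantity $E$. It thus satisfies the positivity, symmetry and micro-reversibility conditions of \cite{BBS}, as well as their upper bound with $\gamma=0$.

Set $h(I)=\one_{I<1/2}/(I\,|\log I|)$ and $g=\M^{1/2}h$. Then
\[
\|g\|^2\le C\int_0^{1/2}\frac{I^{\beta_1-2}}{|\log I|^2}\,\dd I<\infty .
\]
The functions $K_1g$ and $K_2g$ are finite almost everywhere, since their study in Section~\ref{S:proof} only used \eqref{eq:adm} and \eqref{eq:B}. On the other hand,
\[
K_3g(v,I)=4\pi\,\M^{1/2}\int\frac{\M_*}{\mu[0,E]}\Big(\int_0^Eh(J)\,\varphi(E-J)\,\dd J\Big)\dd v_*\,\dd\mu(I_*).
\]
The inner integral is infinite for every $E>0$, because $h$ is not integrable at $0$ and $\varphi$ is bounded below by a positive constant on $[E/2,E]$.
\end{proof}

By monotone convergence applied to $g\one_{I>1/n}$, this operator $K$ is unbounded even on functions vanishing near $I=0$.

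\begin{thebibliography}{99}

\bibitem{Bernhoff}
N.~Bernhoff.
Linearized Boltzmann collision operator: II. Polyatomic molecules modeled by a continuous internal energy variable.
arXiv:2201.01377, 2022.

\bibitem{BBCG}
N.~Bernhoff, L.~Boudin, M.~\v{C}oli\'c, and B.~Grec.
Compactness of linearized Boltzmann operators for polyatomic gases.
arXiv:2407.11452, 2024.

\bibitem{BBS}
T.~Borsoni, L.~Boudin, and F.~Salvarani.
Compactness property of the linearized Boltzmann operator for a polyatomic gas undergoing resonant collisions.
\emph{J. Math. Anal. Appl.}, 517(1):126579, 2023. Our references are to arXiv:2204.10551.

\bibitem{Corr}
T.~Borsoni, L.~Boudin, and F.~Salvarani.
Corrigendum to ``Compactness property of the linearized Boltzmann operator for a polyatomic gas undergoing resonant collisions''.
\emph{J. Math. Anal. Appl.}

\bibitem{BGPS}
L.~Boudin, B.~Grec, M.~Pavi\'c, and F.~Salvarani.
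Diffusion asymptotics of a kinetic model for gaseous mixtures.
\emph{Kinet. Relat. Models}, 6(1):137--157, 2013.

\bibitem{BRS}
L.~Boudin, A.~Rossi, and F.~Salvarani.
A kinetic model of polyatomic gas with resonant collisions.
hal-03629556, 2022.

\bibitem{BST}
S.~Brull, M.~Shahine, and P.~Thieullen.
Fredholm property of the linearized Boltzmann operator for a polyatomic single gas model.
\emph{Kinet. Relat. Models}, 17(2):234--252, 2024.

\bibitem{Carleman}
T.~Carleman.
\emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}.
Almqvist \& Wiksells, Uppsala, 1957.

\bibitem{Drange}
H.~B. Drange.
The linearized Boltzmann collision operator for cut-off potentials.
\emph{SIAM J. Appl. Math.}, 29(4):665--676, 1975.

\bibitem{Glassey}
R.~T. Glassey.
\emph{The Cauchy Problem in Kinetic Theory}.
SIAM, Philadelphia, 1996.

\bibitem{Grad}
H.~Grad.
Asymptotic theory of the Boltzmann equation, II.
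In \emph{Rarefied Gas Dynamics, Vol.~I}, pages 26--59. Academic Press, New York, 1963.

\bibitem{Hilbert}
D.~Hilbert.
Begr\"undung der kinetischen Gastheorie.
\emph{Math. Ann.}, 72(4):562--577, 1912.

\bibitem{LS}
C.~D. Levermore and W.~Sun.
Compactness of the gain parts of the linearized Boltzmann operator with weakly cutoff kernels.
\emph{Kinet. Relat. Models}, 3(2):335--351, 2010.

\end{thebibliography}

\end{document}
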